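\documentclass[11pt, a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[left=3cm, right=2.5cm, top=2.5cm, bottom=3.5cm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pr}[2]{\langle #1, #2^{\vee} \rangle}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Opp}{Opp}

\title{On the local-to-global principle for twin buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

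A twin building consists of two buildings of the same type and an opposition relation between their chambers. Ronan and Tits devised this notion to describe the geometry of Kac-Moody groups, and much of the theory of spherical buildings carries over to it. The classification of spherical buildings in \cite{Ti74} rests on the fact that isometries defined near one chamber extend to the whole building. In \cite{Ti92} Tits conjectured such a local-to-global principle for $2$-spherical twin buildings.

M\"uhlherr and Ronan \cite{MR95} proved the conjecture under Condition (co), which excludes residues associated with $B_2(2)$, $G_2(2)$, $G_2(3)$ and ${}^2F_4(2)$. Without this condition, Bischof, Chosson and M\"uhlherr \cite{BCM21} extended each local isometry to one half of the twin building together with a foundation in the other half. Bischof and M\"uhlherr \cite{BM23} deduced the conjecture for wall-connected twin buildings, which include the $3$-spherical ones and the irreducible affine ones of rank at least $3$. In the opposite direction, Bischof \cite{Bi25} disproved it in type $(4,4,4)$ over $\FF_2$.

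In this paper we strengthen the theorem of \cite{BCM21} and determine exactly when the principle holds for twin buildings whose panels all have the same size. This settles the question for split Kac-Moody groups of irreducible $2$-spherical type, in every rank and over every field.

\subsection*{The main result}

Let $(W,S)$ be an irreducible $2$-spherical Coxeter system of finite rank at least $3$. Let $\Delta$ and $\Delta'$ be thick twin buildings of type $(W,S)$, with chamber sets $\C_+\cup\C_-$ and $\C_+'\cup\C_-'$. We write $E_k(c)$ for the union of the residues of rank at most $k$ through a chamber $c$, and $E(c)$ for the union of all spherical residues through $c$. A \textit{local isometry} is an isometry
\[ \phi: E_2(c_+)\cup\{c_-\}\to E_2(c_+')\cup\{c_-'\}, \]
where $(c_+,c_-)$ and $(c_+',c_-')$ are pairs of opposite chambers.

An edge of the Coxeter diagram is \textit{exceptional} if the corresponding residues of $\Delta$ are associated with $B_2(2)$, $G_2(2)$ or $G_2(3)$. An edge of type $G_2(2)$ has a short and a long vertex. Let $X\subseteq S$ and $r\in S\setminus X$. We say that $r$ \textit{starts a tail outside $X$} if its connected component in the diagram on $S\setminus X$ is a path $r=r_0,\dots,r_k$ ($k\geq0$) with all labels $3$, and none of $r_1,\dots,r_k$ is joined to $X$. Consider the following conditions.
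\begin{enumerate}[label=(D\arabic*), leftmargin=*]
\item If $\{s,t\}$ is of type $G_2(2)$ with $s$ short, then $t$ starts a tail outside $\{s\}$.
\item If $\{s,t\}$ is of type $B_2(2)$ or $G_2(3)$ and $r$ is a common neighbour of $s$ and $t$, then $r$ is the only one, $m_{rs}=m_{rt}=3$, and $r$ starts a tail outside $\{s,t\}$.
\item If $\{s,t\}$ and $\{t,r\}$ are distinct exceptional edges, then both are of type $B_2(2)$, no further exceptional edge contains $s$ or $r$, the only common neighbour of $s$ and $r$ is $t$, and $t$ starts a tail outside $\{s,r\}$.
\end{enumerate}

\noindent\textbf{Main result:}
\begin{enumerate}[label=(\alph*), leftmargin=*]
\item Every local isometry extends to an isometry $\C_+\cup E(c_-)\to\C_+'\cup E(c_-')$.
\item If $\Delta$ satisfies (D1)--(D3) and has no residue associated with ${}^2F_4(2)$, then every local isometry extends to a unique isometry $\C_+\cup\C_-\to\C_+'\cup\C_-'$.
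\item If all panels of $\Delta$ have the same size and one of (D1)--(D3) fails, then there is a local isometry to a suitable $\Delta'$ which does not extend to $\C_+\cup\C_-$.
\end{enumerate}

We add some comments.

\smallskip\noindent\textbf{1.} By (b) and (c), the twin building of a split Kac-Moody group satisfies the principle if and only if (D1)--(D3) hold. In rank $3$ the principle therefore fails precisely for the hyperbolic types other than $(3,3,4)$ over $\FF_2$, and for the hyperbolic types with a label $6$ other than $(3,3,6)$ and $(2,4,6)$ over $\FF_3$. It cannot be tested in rank $3$. For the complete diagram on four vertices with one label $4$ and five labels $3$, it fails over $\FF_2$ although it holds in all residues of rank $3$.

\smallskip\noindent\textbf{2.} The theorem of \cite{BCM21} is (a) with $E_2$ in place of $E$. Part (b) applies to twin buildings which are not wall-connected (Remark \ref{notwc}).

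\smallskip\noindent\textbf{3.} It is asked in \cite{BCM21} whether the extension to $\C_+\cup E_2(c_-)$ is unique. Theorem \ref{twist} shows that it need not be. The same theorem yields $2$-spherical twin buildings which are not Moufang, whereas those of \cite{Bi25} come from root group data.

\smallskip\noindent\textbf{4.} We do not treat residues of type ${}^2F_4(2)$ beyond (a), and we do not prove (c) for panels of different sizes.

\smallskip\noindent\textbf{5.} Parts (a) and (b) rest on Ronan's continuation of local isometries \cite{Ro00}. The use of $\pi$-retractions is due to Tits (see \cite{BCM21}), and the idea of working along a wall comes from \cite{BM23}. The additional ingredient is Lemma \ref{square}. For (c) we find a root elation whose set of moved chambers is disconnected in both halves, and use it to alter the codistance. This is close in spirit to the construction of twin trees in \cite{RT99}. The disconnectedness is detected by homomorphisms on $U_+$ which vanish on most root groups. Such homomorphisms were used by Schrecengost \cite{Sc20} to study finite generation of $U_+$ in rank $3$.

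\section{Preliminaries}

\begin{convention}
Throughout, $(W,S)$, $\Delta$ and $\Delta'$ are as in the introduction. The Weyl distance is denoted by $\delta$ and the codistance by $\delta_*$. For standard facts we refer to \cite{AB08}.
\end{convention}

\subsection*{Coxeter systems}

Put $W_J:=\langle J\rangle$. A \textit{descent} of $w\in W$ is an $s\in S$ with $\ell(ws)<\ell(w)$, and $w$ is \textit{$J$-reduced} if it has no descent in $J$. A descent $s\neq t$ of $w$ which commutes with $t\in S$ is also a descent of $wt$.

We view roots as half-spaces of $W$. Thus $\alpha_s=\{w\mid\ell(sw)>\ell(w)\}$, $\Phi_J=\{w\alpha_s\mid w\in W_J,\ s\in J\}$ and $\Phi=\Phi_S$. A root is positive if it contains $1$, and $s_\alpha$ is the reflection of $\alpha$. For $w\in W$ and $\beta\in\Phi^+$ we put
\[ \Phi(w):=\{\gamma\in\Phi^+\mid w\notin\gamma\},\qquad D(\beta):=\{\gamma\in\Phi^+\mid\gamma\subsetneq\beta\}. \]
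If $\beta=w\alpha_s$, then $D(\beta)\subseteq\Phi(w)$.

A \textit{plane} is a set $w\Phi_J$, where $J=\{s,t\}$ has two elements and $w$ is $J$-reduced. Its positive roots other than $w\alpha_s,w\alpha_t$ are called \textit{inner}. Two roots $\alpha\neq\pm\beta$ \textit{cross} if $s_\alpha s_\beta$ has finite order or, equivalently, if they lie in a plane. Otherwise $\beta$ is \textit{nested} with $\alpha$ or with $-\alpha$, meaning that one of the two roots properly contains the other. In any Coxeter complex the following holds \cite[Proposition 2.7]{CM06}.
\begin{enumerate}[label=(W), leftmargin=*]
\item Any two panels on a wall are joined by a chain of panels on that wall in which consecutive members lie in a spherical residue of rank $2$.
\end{enumerate}

\subsection*{Twin buildings}

Opposite chambers $x,y$ lie in a unique twin apartment $A(x,y)$. The pairs of opposite chambers form a chamber system $\Opp(\Delta)$, in which two pairs are $s$-adjacent if both components are. Twin apartments are closed under projections onto the spherical residues which they meet. Moreover (see \cite[Section 5.8]{AB08}):
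\begin{enumerate}[label=(A\arabic*), leftmargin=*]
\item If two distinct twin apartments share a chamber in each half, their intersection is an intersection of twin roots.
\item If $P$ is a panel on the wall of a twin root $\alpha$, then each chamber of $P\setminus\alpha$ lies in exactly one twin apartment containing $\alpha$.
\end{enumerate}
Fix $c\in\C_-$ and an apartment of $\C_-$ through $c$. For $x\in\C_+$ let $\pi(x)$ be the chamber of that apartment with $\delta(c,\pi(x))=\delta_*(c,x)$. Then $\pi$ preserves $s$-adjacency, $\pi(x)$ is opposite to $x$, and $c\in A(x,\pi(x))$ \cite[Lemma 5.2]{BCM21}. The next lemma holds in any rank.

\begin{lemma}\label{chain}
If $x,y\in\C_+$ are adjacent, then $A(x,\pi(x))$ and $A(y,\pi(y))$ share a twin root containing $c$. Hence any two twin apartments through $c$ are joined by a chain in which consecutive members share such a twin root. In particular, $\Opp(\Delta)$ is connected.
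\end{lemma}
\begin{proof}
Let $P\ni x,y$ and $P^*\ni\pi(x),\pi(y)$ be panels of the same type. Both twin apartments contain $c$, hence $p:=\proj_Pc$ and $\proj_{P^*}p$. These two chambers lie in only one twin root, so the first assertion follows from (A1). Every twin apartment through $c$ has the form $A(x,\pi(x))$, which gives the rest.
\end{proof}

\subsection*{Isometries}

A \textit{germ} at $(x,y)\in\Opp(\Delta)$ is an isometry $E_2(x)\cup E_2(y)\to E_2(x')\cup E_2(y')$ with $(x',y')\in\Opp(\Delta')$. A family of germs is \textit{compatible} if germs at adjacent pairs agree wherever both are defined. We need the following results, none of which requires irreducibility. For (I1)--(I4) see \cite[4.5--4.11]{BCM21} and \cite{Ro00}; for (I5) see \cite[4.1.1 and 4.16]{Ti74}.
\begin{enumerate}[label=(I\arabic*), leftmargin=*]
\item Each local isometry extends to a unique germ.
\item Let $X\subseteq\Opp(\Delta)$ be simply connected, or let $X$ be the set of opposite pairs in two opposite residues of rank at most $2$. Each germ at an element of $X$ lies in a unique compatible family indexed by $X$.
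\item Let $f:\C_\epsilon\to\C'_\epsilon$ be a map. If there are isometries $f_x:E_2(x)\to E_2(f(x))$ which agree on common domains for adjacent chambers, then $f$ is an isometry extending all $f_x$.
\item Let $f:\C_+\to\C_+'$ be an isometry which maps all chambers opposite to $y\in\C_-$ to chambers opposite to $y'\in\C_-'$. Then $y\mapsto y'$ extends $f$ to an isometry.
\item An isometry of thick spherical buildings is determined by its restriction to an apartment and to $E_1(x)$ for one chamber $x$ of that apartment. In spherical type every local isometry extends uniquely to the whole twin building.
\end{enumerate}

\subsection*{Residues of rank $2$}

Let $J=\{s,t\}$, let $R$ be a $J$-residue and let $e\in R$. Call $X\subseteq\Phi_J^+$ \textit{generating} if any two apartments of $R$ through $e$ are joined by a chain in which consecutive members share a half-apartment mapped onto a member of $X$ by $\delta(e,\cdot)$. The set $\Phi_J^+$ is generating, by Lemma \ref{chain}.

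If $m_{st}\geq3$, then $R$ is Moufang \cite[Theorem 4]{Ro00}. In this case $X$ is generating if and only if the root groups $U_\gamma$, $\gamma\in X$, generate $U:=\langle U_\gamma\mid\gamma\in\Phi_J^+\rangle$. For an exceptional edge we define the \textit{linked pair}
\[ \Lk_J:=\begin{cases}\{s\alpha_t,\ t\alpha_s\}&\text{in types }B_2(2),\ G_2(3),\\ \{t\alpha_s,\ st\alpha_s\}&\text{in type }G_2(2)\text{ with $s$ short.}\end{cases} \]

\begin{lemma}\label{ranktwo}
\begin{enumerate}[label=(\roman*), leftmargin=*]
\item If $J$ is neither exceptional nor of type ${}^2F_4(2)$, then $\{\alpha_s,\alpha_t\}$ is generating.
\item If $J$ is exceptional, the abelianized commutator relations of $U$ say exactly that the two root groups of $\Lk_J$ are identified and that the other inner root groups vanish. Hence $\{\alpha_s,\alpha_t,\gamma\}$ is generating for each $\gamma\in\Lk_J$.
\end{enumerate}
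\end{lemma}
\begin{proof}
For (i) see \cite[Lemma 18 and Proposition 7]{Ab96}. For (ii) let $a$ be the short and $b$ the long simple root, and use Chevalley's relations. In $B_2(2)$ the only non-trivial one is $[u_a,u_b]=u_{a+b}u_{2a+b}$. In $G_2(2)$ the pairs other than $(a,b)$ kill exactly $U_{3a+b}$ and $U_{3a+2b}$, and $(a,b)$ identifies $U_{a+b}$ with $U_{2a+b}$. In $G_2(3)$ they kill exactly $U_{2a+b}$ and $U_{3a+2b}$, and $(a,b)$ identifies $U_{a+b}$ with $U_{3a+b}$, as $x^3=x$ in $\FF_3$. The last assertion holds because $U$ is nilpotent.
\end{proof}

\section{Charts and moves}

A \textit{chart} $\kappa$ on a twin apartment $\Sigma$ is a compatible family of germs indexed by the opposite pairs of $\Sigma$. These pairs form a copy of the Coxeter complex, so each germ lies in a unique chart by (I2). As twin apartments are defined by distances, $\kappa$ induces an isometry $x\mapsto\kappa(x)$ from $\Sigma$ onto a twin apartment of $\Delta'$. For $x\in\Sigma$ it also induces an isometry $\kappa_x:E_2(x)\to E_2(\kappa(x))$, and we say that $\kappa$ \textit{passes through} $x$.

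Let $R$ be a residue of rank at most $2$ meeting $\Sigma$, and let $R^*$ be the opposite residue meeting $\Sigma$. By (I2), $\kappa$ determines germs at all opposite pairs in $R\cup R^*$. The charts containing these germs form the \textit{$R$-family} of $\kappa$. It has exactly one member on each twin apartment meeting $R$ and $R^*$, and all members agree on $R\cup R^*$. For a panel $P\subseteq R$ meeting $\Sigma$, the $P$-family is contained in the $R$-family.

\begin{lemma}\label{move}
Let $\kappa$ be a chart on $\Sigma$ and let $\Sigma_1$ be a twin apartment containing a twin root $\alpha$ of $\Sigma$. There is a unique chart $\kappa'$ on $\Sigma_1$ which lies in the $P$-family of $\kappa$ for all panels $P$ on the wall of $\alpha$. It satisfies $\kappa'_x=\kappa_x$ for all $x\in\alpha$.
\end{lemma}
\begin{proof}
Each $P$ yields a chart on $\Sigma_1$. The panels $P$ and $P^*$ yield the same one, as do two panels in a common residue of rank $2$. Now (W) gives the first assertion.

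The twin root $\alpha$ is the convex hull of its two chambers in $P\cup P^*$, so $\kappa(x)=\kappa'(x)$ for $x\in\alpha$. The charts agree on each residue of rank $2$ containing a panel of the wall, hence on $E_1(x)$ for $x\in\alpha\cap(P\cup P^*)$. Suppose they agree on $E_1(x)$ for some $x\in\alpha$. A residue of rank $2$ through $x$ either contains a panel of the wall or meets $\alpha$ in an apartment. Thus $\kappa_x=\kappa_x'$ by (I5), and we conclude by induction along galleries in $\alpha$.
\end{proof}

We say that $\kappa'$ arises from $\kappa$ by a \textit{move along $\alpha$}. If $c\in\alpha\cap\C_\epsilon$, we call it a \textit{$c$-move} of \textit{position} $\delta(c,\alpha\cap\C_\epsilon)\in\Phi^+$. The $c$-moves divide the charts through $c$ into \textit{$c$-classes}, and $\kappa_c$ depends only on the $c$-class of $\kappa$.

\begin{lemma}\label{family}
Let $\kappa$ be a chart on $\Sigma$, let $c\in\Sigma$, and let $R$ be a $J$-residue of rank $2$ in the half of $c$ which meets $\Sigma$. Put $e:=\proj_Rc$ and $w:=\delta(c,e)$, and let $X\subseteq\Phi_J^+$ be generating. Then each member of the $R$-family through $e$ arises from $\kappa$ by $c$-moves with positions in $wX$.
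\end{lemma}
\begin{proof}
These members correspond to the apartments of $R$ through $e$. They are therefore connected by $e$-moves with positions $\gamma\in X$. In a twin apartment through $c$ and $e$, the twin root of such a move has position $w\gamma$ relative to $c$. As $w\gamma$ is positive, it contains $c$. The claim follows by induction.
\end{proof}

\begin{lemma}\label{square}
Let $\alpha,\beta$ be twin roots of $\Sigma$ with $\alpha\cap\C_\epsilon\subsetneq\beta\cap\C_\epsilon$, and suppose that no root lies strictly between these two. Let $P\subseteq\C_\epsilon$ be a panel on the wall of $\alpha$ and let $d\in P\setminus\alpha$. Let $\kappa$ be a chart on $\Sigma$ and let $\kappa'$ arise from it by a move along $\beta$. Let $\mu,\mu'$ be the members of the $P$-families of $\kappa,\kappa'$ through $P\cap\alpha$ and $d$. Then $\mu'$ arises from $\mu$ by a $d$-move.
\end{lemma}
\begin{proof}
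Let $Q\subseteq\C_{-\epsilon}$ be a panel on the wall of $\beta$, and let $e\in Q\setminus\beta$ be the chamber through which $\kappa'$ passes. We have $P\cap\Sigma\subseteq\beta$ and $Q\cap\Sigma\subseteq\alpha$. The isometry fixing $\alpha$ from $\Sigma$ onto the twin apartment of $\mu$ maps $\beta$ onto a twin root $\beta_1\supseteq(\alpha\cap\beta)\cup\{d\}$ which has $Q$ on its wall. Let $\nu$ be the chart through $e$ arising from $\mu$ by a move along $\beta_1$. We show that $\nu=\mu'$.

Both charts pass through $Y:=(\alpha\cap\beta)\cup\{d,e\}$. Each arises from $\kappa$ by two moves along twin roots containing $\alpha\cap\beta$. By Lemma \ref{move} they agree on $E_2(x)$ for all $x\in\alpha\cap\beta$, hence on $Y$.

The natural isometry from the twin apartment of $\nu$ onto $\Sigma$ maps $Y$ onto $(\alpha\cap\beta)\cup(P\cap\Sigma)\cup(Q\cap\Sigma)$. By hypothesis, $\alpha$ and $\beta$ are the only twin roots of $\Sigma$ containing $\alpha\cap\beta$, and neither contains this larger set. By (A1), applied in $\Delta$ and in $\Delta'$, the charts $\nu$ and $\mu'$ have the same twin apartment and the same image. Hence they induce the same isometry on it, and (I1) gives $\nu=\mu'$.
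\end{proof}

\section{Extending isometries}

\subsection*{Spherical residues}

\begin{theorem}\label{half}
Every local isometry extends to an isometry $\C_+\cup E(c_-)\to\C_+'\cup E(c_-')$.
\end{theorem}
\begin{proof}
Put $c:=c_-$. The pairs $(x,\pi(x))$ form a copy of the simply connected chamber system $\C_+$. By (I1) and (I2) we obtain compatible germs at these pairs; let $\kappa^x$ be the corresponding charts. By (I3), $f:x\mapsto\kappa^x(x)$ is an isometry of $\C_+$ extending all $\kappa^x_x$. By Lemma \ref{chain}, $\kappa^x$ and $\kappa^y$ differ by a $c$-move if $x,y$ are adjacent.

Let $x$ be opposite to $c$ and let $x=x_0,\dots,x_n=y$ be a minimal gallery in $A(x,c)$. Each $x_{i+1}$ is the projection of $c$ onto a panel through $x_i$, so all $\kappa^{x_i}$ pass through $y$. Lemma \ref{move} gives $\kappa^x(y)=f(y)$.

Let $R$ be a spherical residue through $c$; we may assume that it has rank at least $2$. A chart $\kappa$ on $\Sigma\ni c$ yields an isometry $\kappa_R$ on $R\cup R^*$ by (I5), where $R^*$ is the opposite residue meeting $\Sigma$. A $c$-move along $\alpha$ does not change $\kappa_R|_R$. If $R\cap\Sigma\subseteq\alpha$, this follows from Lemma \ref{move} and (I5). Otherwise the move takes place in the twin building $R\cup R^*$, and uniqueness in (I2) applies. Thus all $\kappa^x_R$ have the same restriction $f_R$ to $R$.

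Let $y\in R$ and let $v$ be opposite to $y$. The residue $R^*\ni v$ opposite to $R$ contains a chamber $x$ opposite to $c$. By the second paragraph and (I5), $f$ agrees with $\kappa^x_R$ on $R^*$. Hence $f(v)$ is opposite to $f_R(y)$, and $f\cup f_R$ is an isometry by (I4). Finally, for $y,y'\in\C_-$ the element $\delta(y,y')$ is the longest among the $\delta_*(v,y')$ with $v$ opposite to $y$. So the maps $f\cup f_R$ combine to an isometry.
\end{proof}

\subsection*{Generating the positive roots}

Call $N\subseteq\Phi^+$ \textit{saturated} if it contains the positive roots of a plane $w\Phi_J$ whenever it contains $wX$ for a generating set $X\subseteq\Phi_J^+$. For $x\in S$ put
\[ N_x:=\{\beta\in\Phi^+\mid xs_\gamma\text{ has finite order for all }\gamma\in D(\beta)\}. \]

\begin{lemma}\label{tail}
Let $r_0$ start a tail outside $X$. Suppose that $r_0$ is the only descent of $u\in W$ and that $ur_0$ has no descent in $X$. Then $xs_\gamma$ has finite order for all $x\in S$ and $\gamma\in\Phi(u)$.
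\end{lemma}
\begin{proof}
Let $L=\{r_0,\dots,r_k\}$ be the tail and put $L':=L\setminus\{r_0\}$. Each $x\notin L$ commutes with $L'$. Write $u=u'v$ with $u'$ $L$-reduced and $v\in W_L$. Then $v=r_j\cdots r_0$ for some $j$. A descent of $u'$ would be a descent of $ur_0$ but not of $u$. It would thus be joined to $r_0$ and lie in $X$, which is excluded. So $u\in W_L$.

The claim is now clear for $x\in L$. For $x\notin L$ it follows because each root of $\Phi_L^+$ lies in $\Phi_{L'}$ or in $W_{L'}\alpha_{r_0}$.
\end{proof}

\begin{proposition}\label{saturated}
Suppose that $\Delta$ satisfies (D1)--(D3) and has no residue of type ${}^2F_4(2)$. If $N$ is saturated and contains $N_x$ for some $x\in S$, then $N=\Phi^+$.
\end{proposition}
\begin{proof}
Suppose not. Call $(u,t)\in W\times S$ \textit{critical} if $u\alpha_t\in\Phi^+\setminus N$ and $\ell(u)$ is minimal with this property. Simple roots lie in $N_x$, so $u\neq1$.

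Let $s$ be any descent of $u$. Put $J:=\{s,t\}$ and let $w$ be the $J$-reduced element of $uW_J$. By minimality $w\alpha_s,w\alpha_t\in N$. By Lemma \ref{ranktwo}, $J$ is exceptional and $w\Lk_J\cap N=\emptyset$. Minimality now gives $u=ws$. Unless $J$ is of type $G_2(2)$, both $(ws,t)$ and $(wt,s)$ are critical. We use these remarks for all critical pairs, and distinguish three cases.

\smallskip\noindent\textit{$J$ is of type $G_2(2)$.} Rename its vertices so that $s$ is short. Then $(wt,s)$ is critical. By (D3), $t$ is the only descent of $wt$. By (D1) and Lemma \ref{tail} we get $wt\alpha_s\in N_x$, a contradiction.

\smallskip
In the other cases put $\beta:=ws\alpha_t\notin N$. As $w\alpha_s$ crosses $\beta$, we have $D(\beta)\subseteq\Phi(w)$. In particular $w\neq1$.

\smallskip\noindent\textit{$J$ meets no other exceptional edge.} The only descent of $ws$ is $s$, and the only descent of $wt$ is $t$. So each descent $r$ of $w$ is joined to $s$ and $t$, and (D2) applies to it. If $s$ were a descent of $wr$, then $ws$ would end with $srs=rsr$, which is impossible. The same holds for $t$. Lemma \ref{tail} gives $\beta\in N_x$, a contradiction.

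\smallskip\noindent\textit{$J$ meets another exceptional edge.} By symmetry let this edge be $\{t,r\}$. Then (D3) applies, and $m_{sr}=2$ by (D2). The only descent of $wt$ is $t$, and those of $ws$ lie in $\{s,r\}$. A descent of $w$ is therefore joined to $t$. It does not lie in the tail, since it would then commute with $s$. So $r$ is the only descent of $w$.

Write $w=vr$. As $r$ is a descent of $ws=vsr$, the pair $(vst,r)$ is critical too, and the situation is symmetric in $s$ and $r$. Thus the only descents of $vr$, $vs$, $vrt$ and $vst$ are $r$, $s$, $t$ and $t$, respectively. A descent of $v$ is then a common neighbour of $s$ and $r$, hence equal to $t$. If $v\neq1$ and $r$ were a descent of $vt$, then $vrt$ would end with $rtrt=trtr$, which is impossible. The same holds for $s$. Both $v\alpha_s$ and $v\alpha_r$ cross $\beta$, so $D(\beta)\subseteq\Phi(v)$. Lemma \ref{tail} gives $\beta\in N_x$, a final contradiction.
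\end{proof}

\subsection*{Constructing an isometry}

\begin{theorem}\label{extension}
Under the hypotheses of Proposition \ref{saturated} on $\Delta$, every local isometry extends to a unique isometry from $\Delta$ onto $\Delta'$.
\end{theorem}
\begin{proof}
Let $P$ be an $s$-panel, let $c,d\in P$ and let $\kappa$ pass through $c$. Any two members of the $P$-family of $\kappa$ through $d$ also pass through $\proj_{P^*}d$, so they differ by a $d$-move. Let $[\kappa]_d$ be their $d$-class. We claim that it depends only on the $c$-class of $\kappa$.

Let $N$ be the set of all $\beta\in\Phi^+$ such that no $c$-move of position $\beta$ changes any of the classes $[\kappa]_d$, $d\in P$. It is saturated by Lemma \ref{family}. Let $\kappa'$ arise from $\kappa$ by a $c$-move of position $\beta\in N_s$.
\begin{itemize}[leftmargin=*]
\item If $\beta=\alpha_s$, then $\kappa$ and $\kappa'$ have the same $P$-family.
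\item If $\beta$ crosses $\alpha_s$, let $R$ be a residue of rank $2$ in the half of $c$ which lies on both walls. By Lemma \ref{move}, the $R$-family of $\kappa$ contains $\kappa'$ and all charts arising from $\kappa$ or $\kappa'$ by a $c$-move of position $\alpha_s$. Among these are representatives of $[\kappa]_d$ and $[\kappa']_d$. Both pass through $\proj_Rd$, so the classes agree by Lemma \ref{family}.
\item Otherwise $\alpha_s$ or $-\alpha_s$ is properly contained in $\beta$. A root strictly in between would lie in $D(\beta)$, contradicting $\beta\in N_s$. So $[\kappa]_d=[\kappa']_d$ by Lemma \ref{square}; for the chambers $d$ through which $\kappa$ passes, this is trivial.
\end{itemize}
Hence $N_s\subseteq N$, and Proposition \ref{saturated} proves the claim.

We can therefore transport classes along galleries. Let $R$ be a residue of rank $2$. By Lemma \ref{family}, the members of an $R$-family through $d\in R$ lie in one $d$-class. Hence transport along a closed gallery in $R$ is trivial. As buildings are simply connected, transport depends only on the ends of the gallery.

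Let $\kappa^0$ be the chart of the given local isometry. For $d\in\C_\epsilon$ let $K_d$ be the $d$-class obtained by transport from the $c_\epsilon$-class of $\kappa^0$. A chart in $K_d$ lies in $K_e$ for every $e\in\C_\epsilon$ through which it passes. Each twin root meets both halves. By induction, every chart arising from $\kappa^0$ by moves thus lies in $K_d$ for all chambers $d$ of its twin apartment. By Lemma \ref{chain}, each twin apartment carries such a chart.

Put $f(d):=\kappa(d)$ and $f_d:=\kappa_d$ for $\kappa\in K_d$. Any two chambers lie in a twin apartment. Hence $f$ is an isometry on each half by (I3), and it preserves opposition. It is an isometry by (I4). Uniqueness follows from (I1), (I2) and the connectedness of $\Opp(\Delta)$.
\end{proof}

\section{Twisted codistances}

\begin{convention}
From now on $q\in\{2,3\}$, $A$ is a generalized Cartan matrix with Weyl group $W$, and $\Delta(A,q)$ is the twin building of the adjoint Kac-Moody group of type $A$ over $\FF_q$. Its standard twin apartment is $\Sigma=Wc_+\cup Wc_-$.
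\end{convention}

\subsection*{Kac-Moody groups}

We identify $\Phi$ with the set of real roots, so that $w\in\alpha$ if and only if $w^{-1}\alpha>0$. Let $U_+$ and $U_w$ be generated by the root groups $U_\gamma$ with $\gamma\in\Phi^+$ and $\gamma\in\Phi(w)$, respectively. We recall the following from \cite{Ti87}, \cite{Ma18} and \cite[Chapter 8]{AB08}.
\begin{enumerate}[label=(K\arabic*), leftmargin=*]
\item For $\alpha\neq\pm\beta$ the integers $\pr{\alpha}{\beta}$ and $\pr{\beta}{\alpha}$ have the same sign. The roots cross if and only if the product is at most $3$. Otherwise they are nested if and only if the sign is positive. Two distinct roots in a set $\Phi(w)$ cross or are nested.
\item If $\alpha,\beta$ cross or are nested, all roots $i\alpha+j\beta$ with $i,j\geq1$ are real, and $[U_\alpha,U_\beta]$ lies in the group generated by their root groups. It is trivial if $\alpha+\beta$ is not a root. The group $U_+$ is the free product of the positive root groups modulo these commutator relations.
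\item $U_\alpha$ fixes $wc_+$ if and only if $w\in\alpha$, and $wc_-$ if and only if $w\notin\alpha$. The fibres of $\rho:=\delta_*(c_+,\cdot)$ are the orbits $U_+wc_-$, and the stabilizer of $wc_-$ in $U_+$ is $U_w$.
\end{enumerate}
Suppose that $\alpha,\beta$ are nested and that $\xi=i\alpha+j\beta$ is a root with $i,j\geq1$. Then $\xi$ lies between them, so both summands in $2=i\pr{\alpha}{\xi}+j\pr{\beta}{\xi}$ are positive. This gives the known fact (cf.\ \cite{Mo87}) that
\begin{equation}\label{nested}
\xi=\alpha+\beta\quad\text{and}\quad\pr{\alpha}{\xi}=\pr{\beta}{\xi}=1 .
\end{equation}

\begin{lemma}\label{monotone}
If $\omega\subsetneq\eta\subsetneq\xi$ are roots, then $2\pr{\omega}{\xi}\geq\pr{\omega}{\eta}\pr{\eta}{\xi}$.
\end{lemma}
\begin{proof}
The vector $\nu:=\pr{\omega}{\eta}\eta-2\omega$ is fixed by $s_\eta$. It is antidominant for the infinite dihedral group $Z$ with simple roots $\eta$ and $-\omega$. Thus $Z\nu$ consists of non-negative combinations of $\eta$ and $-\omega$. Each $Z$-orbit on $W$ meets $\eta\cap(-\omega)$, so $w^{-1}\nu$ is a sum of positive roots for all $w\in W$.

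Choose $w$ such that $w^{-1}\nu$ has minimal height; then $w^{-1}\nu$ is antidominant. Replacing $w$ by $s_\eta w$ if necessary, we have $w\in\eta\subseteq\xi$. Hence $\pr{\nu}{\xi}\leq0$.
\end{proof}

A \textit{cluster} is a non-empty set of the form $\K=\{\beta\in\Phi^+\mid\chi(U_\beta)\neq0\}$, where $\chi:U_+\to(\FF_q,+)$ is a homomorphism. We call $\K$ \textit{deep} if there is a set $\Psi\neq\emptyset$ with the following property: for each $\beta\in\K$ there is a positive root $\eta\subseteq\beta$ such that $\Psi\subseteq D(\eta)$ and
\begin{equation}\label{deep}
\pr{\omega}{\eta}\geq7,\qquad\pr{\omega}{\eta}\geq4+\pr{\gamma}{\eta}\qquad(\omega\in\Psi,\ \gamma\in D(\eta)\setminus\Psi).
\end{equation}
For the rest of this section we assume that such $\K$, $\chi$ and $\Psi$ are given. Let $\omega\in\Psi$ have maximal height and let $z$ generate $U_\omega$. Put
\[ H:=\{w\in W\mid\Phi(w)\cap\K\neq\emptyset\},\qquad V:=\langle U_w\mid w\in H\rangle,\qquad F:=VHc_-. \]

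\begin{lemma}\label{central}
The element $z$ is central in $V$. It fixes pointwise every panel meeting $F$. The set $F$ is a union of connected components of $\rho^{-1}(H)$.
\end{lemma}
\begin{proof}
Let $w\in H$ and $\gamma\in\Phi(w)$. Choose $\beta\in\Phi(w)\cap\K$ and $\eta$ as above. Then $\omega,\eta\in\Phi(w)$, so $\pr{\gamma}{\eta}\geq-3$ by (K1). Suppose that $\xi:=\omega+\gamma$ is a root. Then $\pr{\xi}{\eta}\geq\pr{\omega}{\eta}-3\geq4$, so $\xi$ and $\eta$ are nested.

If $\xi\subsetneq\eta$, then $\xi\in\Psi$ by \eqref{deep}, contrary to the choice of $\omega$. If $\eta\subsetneq\xi$, then $\omega$ does not cross $\xi$, so $\omega$ and $\gamma$ are nested. Now \eqref{nested} and Lemma \ref{monotone} give $2\geq7$. Hence $z$ commutes with $U_\gamma$.

For $w\in H$ and $s\in S$ the longer of $w,ws$ lies in $H$. So the $s$-panel of $wc_-$ is contained in $V\{wc_-,wsc_-\}$. As $\omega\subsetneq\beta$, neither $w$ nor $ws$ lies in $\omega$. The other two assertions follow.
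\end{proof}

\begin{lemma}\label{zeta}
There is a $z$-invariant function $\zeta_-:\C_-\to\FF_q$ which is constant on each panel not fixed pointwise by $z$ and on each component of $F$. It vanishes on $Wc_-$, and $\zeta_-(uwc_-)=\chi(u)$ for $w\notin H$ and $u\in U_\beta$, $\beta\in\K$.
\end{lemma}
\begin{proof}
For $u\in U_+$ put $f(uwc_-):=\chi(u)$ if $w\notin H$, and $f(uwc_-):=0$ if $w\in H$. By (K3), $f$ is well defined and constant on each panel disjoint from $\rho^{-1}(H)$. For adjacent chambers $x\neq y$ put $\theta(x,y):=f(y)-f(x)$ if their panel meets $F$, and $\theta(x,y):=0$ otherwise.

Let $R$ be a residue of rank $2$. If $R\cap F=\emptyset$, then $\theta$ vanishes on $R$. Suppose that $R$ meets $F$. The set $R\cap\rho^{-1}(H)$ is connected, because $\rho$ increases along minimal galleries towards $\proj_Rc_+$. Hence it lies in $F$, and $\theta(x,y)=f(y)-f(x)$ throughout $R$.

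As $\C_-$ is simply connected, there is a function $\zeta_-$ with $\zeta_-(c_-)=0$ and $\zeta_-(y)-\zeta_-(x)=\theta(x,y)$. It is constant where claimed, by Lemma \ref{central}. It agrees with $f$ on $Wc_-$ and on $uWc_-$ for $u\in U_\beta$. Finally, $z$ preserves $F$ and $f$, hence $\theta$. Since it fixes a chamber, it preserves $\zeta_-$.
\end{proof}

\subsection*{A new twinning}

\begin{theorem}\label{twist}
Suppose that $\Delta=\Delta(A,q)$ has a deep cluster. Then there is a twin building $\Delta'$ with the same two halves such that the following hold.
\begin{enumerate}[label=(\roman*), leftmargin=*]
\item The identity of $E_2(c_+)\cup\{c_-\}$ is a local isometry from $\Delta$ to $\Delta'$ which does not extend to $\Delta$.
\item The automorphism group of $\Delta'$ is not transitive on pairs of opposite chambers. In particular, $\Delta'$ is not Moufang.
\end{enumerate}
Moreover, in $\Delta$ there is a non-trivial isometry of $\C_+\cup E_2(c_-)$ onto itself which fixes $E_2(c_+)\cup E_2(c_-)$ pointwise.
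\end{theorem}
\begin{proof}
Composing the Chevalley involution with a representative of $s_\omega$, we obtain a symmetry $\sigma$ of $\Delta$ with $\sigma(wc_\pm)=s_\omega wc_\mp$ and $\sigma U_\gamma\sigma^{-1}=U_{-s_\omega\gamma}$. It normalizes $\langle z\rangle$. Fix $\beta\in\K$ and $1\neq u\in U_\beta$. Then $u':=\sigma u\sigma^{-1}\in U_\alpha$, where $\alpha:=-s_\omega\beta\subsetneq\omega\subsetneq\beta$. Both $u$ and $u'$ commute with $z$. Since $\alpha+\beta$ is a multiple of $\omega$, \eqref{nested} gives $u'^{-1}u^{-1}u'u=z^b$ for some $b\in\FF_q$.

Write $\omega=w\alpha_s$. Put $y_0:=wc_-$, $x_0:=\sigma(y_0)=wsc_+$, $y_1:=uy_0$ and $x_1:=\sigma(y_1)=u'x_0$. As $u$ fixes $x_0$ and $u'$ fixes $y_0$, we have
\[ \delta_*(z^ax_1,y_1)=\delta_*(z^{a+b}x_0,y_0)\qquad(a\in\FF_q). \]
This equals $s$ if $a+b=0$, and $1$ otherwise. Fix $a\neq0$ with $\delta_*(z^ax_1,y_1)\neq\delta_*(x_1,y_1)$. Since $w\notin H$, we have $\zeta_-(y_1)\neq0$. Let $\zeta_+$ be the scalar multiple of $\zeta_-\circ\sigma^{-1}$ with $\zeta_+(x_1)\zeta_-(y_1)=a$. For $x\in\C_+$ and $y\in\C_-$ define
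\[ \delta_*'(x,y):=\delta_*\bigl(z^{\zeta_+(x)\zeta_-(y)}x,\ y\bigr)=\delta_*\bigl(x,\ z^{-\zeta_+(x)\zeta_-(y)}y\bigr),\qquad\delta'_*(y,x):=\delta'_*(x,y)^{-1}. \]
For each $k\in\FF_q$ the map $x\mapsto z^{k\zeta_\epsilon(x)}x$ is an automorphism of $\C_\epsilon$: it is bijective, and on each panel it agrees with a power of $z$. Thus, if one argument is fixed, $\delta_*'$ differs from $\delta_*$ by an automorphism in the other argument. Each twinning axiom lets only one argument vary, so $\delta_*'$ defines a twin building $\Delta'$.

\smallskip
(i) As $\zeta_-(c_-)=0$, the identity is a local isometry. The function $\zeta_+$ vanishes on $Wc_+$, and $z$ moves each chamber $uvc_+$ with $v\notin\beta$. Hence $\zeta_+$ vanishes on $u\Sigma\cap\C_+$. By symmetry $\zeta_-$ vanishes on $u'\Sigma\cap\C_-$. So $\Sigma$, $u\Sigma$ and $u'\Sigma$ are twin apartments of both $\Delta$ and $\Delta'$.

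An extension $f$ would fix $\Sigma$ pointwise. By (I5) and induction it would fix $E_2(x)$ pointwise for all $x\in Wc_+$. By (A2) it would then fix $u\Sigma\ni y_1$ and $u'\Sigma\ni x_1$ pointwise. This contradicts $\delta_*'(x_1,y_1)\neq\delta_*(x_1,y_1)$.

\smallskip
(ii) The roots of $\langle s_\omega,s_\beta\rangle$ contain an infinite ascending chain starting at $\beta$. Hence $H$ contains arbitrarily large balls of $W$. For each $n$ there is therefore an opposite pair $(d_+,d_-)$ in $\Sigma$ such that the ball $B_n(d_-)$ lies in $F$. As $\zeta_-$ vanishes on this ball, $\delta_*$ and $\delta_*'$ agree on $\C_+\times B_n(d_-)$.

If the group were transitive, we would obtain isometries from $\C_+\cup B_n(c_-)$ into $\Delta'$ fixing $c_+$ and $c_-$, for all $n$. By local finiteness a subsequence converges to an isometry $\Delta\to\Delta'$. After composing it with a diagonal automorphism of $\Delta$, it fixes $E_1(c_+)$ and hence $E_2(c_+)$ pointwise. This contradicts (i).

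\smallskip
For the last assertion we may replace $(c_+,c_-)$ by such a pair $(d_+,d_-)$ with $E_2(d_-)\subseteq F$. The map $x\mapsto z^{\zeta_+(x)}x$ and the identity of $E_2(d_-)$ form an isometry which moves $x_1$. The stabilizer of an opposite pair has order prime to $q$, so $z$ moves every chamber of $E_2(d_+)$. Hence $\zeta_+$ vanishes there.
\end{proof}

\section{Constructing deep clusters}

We put $n_{xy}:=-\langle\alpha_y,\alpha_x^\vee\rangle$ for $x\neq y$ in $S$. To \textit{reorient} an edge $\{x,y\}$ means to interchange $n_{xy}$ and $n_{yx}$. The aim of this section is the following result.

\begin{proposition}\label{exists}
Suppose that $\Delta(A,q)$ violates one of (D1)--(D3). After reorienting suitable edges of type $B_2(2)$ or $G_2(3)$, there is a deep cluster.
\end{proposition}

\subsection*{Steps and increments}

By (K2), whether a subset of $\Phi_K^+$ is a cluster depends only on the submatrix $A_K$. Suppose that $A_K$ is symmetrizable and that $|\beta|^2\leq3|\gamma|^2$ for all $\beta\in\K\subseteq\Phi_K^+$ and $\gamma\in\Phi_K$. By \eqref{nested} and (K1), no root of $\K$ then occurs in the commutator of a nested pair. By Lemma \ref{ranktwo}, such a set $\K\neq\emptyset$ is a cluster provided that
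\begin{enumerate}[label=(C), leftmargin=*]
\item in each plane $w\Phi_J$ the set of inner roots belonging to $\K$ is empty or equal to $w\Lk_J$.
\end{enumerate}
For $q=3$ one must also match a sign in each such pair. This will be possible because we use at most two pairs, with one root in common. In particular, each $\Lk_J$ is a cluster.

For $\beta\in\Phi^+$ write $\beta^\vee=\sum\lambda_x\alpha_x^\vee$ and $\beta=\sum\lambda_x^*\alpha_x$. The \textit{step} $r\in S$ replaces $\beta$ by $r\beta$. It increases $\lambda_r$ and $\lambda_r^*$ by the \textit{increment} and the \textit{dual increment}
\[ y=\sum_{x\neq r}n_{xr}\lambda_x-2\lambda_r,\qquad y^*=\sum_{x\neq r}n_{rx}\lambda_x^*-2\lambda_r^*. \]
The step is \textit{free} if $y\geq2$ and $yy^*\geq4$. This holds if $y\geq4$, and also if $y,y^*\geq2$.

Let $y>0$. The planes in which $r\beta$ is inner are images of planes in which $\beta$ is inner, except possibly for a plane containing $\alpha_r$. For a free step no plane contains both $\alpha_r$ and $\beta$. Furthermore, $D(r\beta)\subseteq rD(\beta)\cup\{\alpha_r\}$. We call the numbers $\pr{\gamma}{\beta}$, $\gamma\in D(\beta)$, the \textit{values} of $\beta$. They thus occur among the increments of any ascending sequence of steps from a simple root to $\beta$, and are at most $\max\lambda_x$.

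\begin{lemma}\label{escape}
Let $\K$ be a cluster and let $(s_1,\dots,s_n)$ be a sequence of steps, all of which are free when it is applied to any $\beta\in\K$. Then $s_n\cdots s_1\K$ is a cluster. It is deep if, for each $\beta\in\K$, the last increment is at least $7$ and exceeds all earlier increments and all values of $\beta$ by at least $4$.
\end{lemma}
\begin{proof}
Consider one step $r$. Transport $\chi$ by a representative of $r$ to the groups $U_\gamma$ with $\alpha_r\neq\gamma\in\Phi^+$, and let it vanish on $U_{\alpha_r}$. The relations of pairs not involving $\alpha_r$ are conjugate to relations of $U_+$. No root of $r\K$ occurs in a commutator with $U_{\alpha_r}$, by freeness and \eqref{nested}. So $r\K$ is a cluster. For the second assertion take $\Psi=\{\alpha_{s_n}\}$, and let $\eta$ be the root of the new cluster itself.
\end{proof}

A sequence with all these properties is called an \textit{escape} for $\K$.

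\begin{remark}\label{notwc}
Take type $(3,3,4)$ over $\FF_2$ or $(3,3,6)$ over $\FF_3$, with exceptional edge $J$ and third vertex $r$. Then $r\Lk_J$ is a cluster whose roots properly contain $\alpha_r$. Its homomorphism $\chi$ vanishes on $U_w$ for all $w$ next to the wall of $\alpha_r$. Thus $uc_-\mapsto\chi(u)$ induces a non-constant function on the panels opposite to the $r$-panel of $c_+$, which agrees on panels that are wall-adjacent in the sense of \cite{BM23}. These twin buildings satisfy (D1)--(D3) but are not wall-connected.
\end{remark}

Suppose that $r_0$ does not start a tail outside $X$. Follow the diagram on $S\setminus X$ from $r_0$ as long as it looks like a tail. We find an induced path $r_0,\dots,r_k$ with labels $3$, where $r_1,\dots,r_k$ are not joined to $X$, and one of three obstructions. In each of them $p,p'\notin X$ are new vertices, joined to $r_k$ but to no earlier $r_i$.
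\begin{itemize}[leftmargin=*]
\item A \textit{return}: $p$ is joined to $X$. Its \textit{pass} is the sequence $(r_1,\dots,r_k,p)$.
\item A \textit{heavy end}: $p$ is not joined to $X$ and $m_{r_kp}\geq4$. Its pass is $(r_1,\dots,r_k,p,r_k,\dots,r_1)$.
\item A \textit{fork}: $p,p'$ are not joined to $X$ and $m_{r_kp}=m_{r_kp'}=3$. Its pass is $(r_1,\dots,r_k,p,p',r_k,\dots,r_1)$.
\end{itemize}
Apply the pass to a coroot supported on $X\cup\{r_0\}$ with $\lambda_{r_0}=\tau>0$. For a return the increments are $\tau,\dots,\tau$, followed by $\lambda_p\geq\tau+\lambda_x$, where $x\in X$ is any neighbour of $p$.

For a heavy end put $m:=n_{r_kp}n_{pr_k}$, and for a fork put $m:=2+n_{pp'}$. Then $m\geq2$, and the increments on the way back are $(m-1)\tau$. All increments lie between $\tau$ and $m\tau$, and the new vertices contribute $m\tau$ to a subsequent step $r_0$. The same holds for dual increments, with $A$ transposed.

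\subsection*{Failure of (D2)}

Let $\{s,t\}$ violate (D2) and put $\K:=\Lk_{\{s,t\}}$. Its roots have no values. Let $\lambda_s,\lambda_t$ be the initial coefficients. We begin with the step $r$, where $r$ is a common neighbour; its increment is $\tau\geq\lambda_s+\lambda_t$. We use the first applicable one of the following options, interchanging $s$ and $t$ if necessary.
\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item If $r$ can be chosen with $m_{rt}\geq4$, we stop.
\item If there is a second common neighbour $r'$, we add the step $r'$.
\item If $r$ leads to a return, say with $p$ joined to $t$, we add its pass.
\item If $r$ leads to a heavy end or a fork, we add its pass and the step $r$.
\end{enumerate}
Now put $I_x:=\sum_{v\neq s,t}n_{vx}\lambda_v$ for $x=s,t$. In each case all increments so far lie in $[2,I_t]$, and
\[ I_t\geq\lambda_s+2\lambda_t,\qquad I_s+I_t\geq6 . \]
In (1) this follows from $I_t=n_{rt}\tau$, $I_s\geq\tau$ and $n_{rt}n_{tr}\geq2$. In the other cases it follows from $I_t\geq2\tau$ and $I_s\geq\tau$. The dual statements hold as well, so these steps are free.

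Orient $\{s,t\}$ so that $n_{st}=1$ and $n_{ts}=q$. Then $\lambda_t=1$ and $\lambda_s\in\{1,q\}$. We add the steps $t,s$. The first has increment $y=I_t+\lambda_s-2\geq2$, and its dual increment is at least $2\lambda_s^*\geq2$. The second has increment
\[ q(1+y)+I_s-2\lambda_s\geq qI_t+I_s-2\geq(q-1)I_t+4 . \]
As $I_t\geq3$ and $y\leq I_t+q-2$, we have found an escape.

\subsection*{Failure of (D1)}

Here $q=2$, $n_{st}=3$, $n_{ts}=1$, and $t=r_0$ does not start a tail outside $\{s\}$.

\smallskip\noindent\textit{A return.} Put $K:=\{s,r_0,\dots,r_k\}$ and $K':=K\setminus\{r_k\}$. The short roots in $\Phi_K^+$ satisfy (C), as do those in $\Phi_{K'}^+$. Subtracting the two homomorphisms, we see that the short roots in $\Phi_K^+\setminus\Phi_{K'}$ form a cluster $\K$.

Put $a_0:=\alpha_s$ and $a_{i+1}:=r_ia_i$. For a short root $\beta\in\Phi_K^+$ write $\beta^\vee=\sum_{i=0}^{k+1}c_ia_i^\vee$ and $h:=\sum c_i$. Then $\lambda_s=h$ and $\lambda_{r_j}=3\sum_{i>j}c_i$. The step $r_j$ interchanges $c_j$ and $c_{j+1}$, with increment $3(c_j-c_{j+1})$. The step $s$ replaces $c_0$ by $h-2c_0$. Positivity shows that the $c_i$ are non-negative integers, and that $c_i\leq h/2$ unless $h=1$. So the values of $\beta$ are at most $\max(3,3h/2)$.

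For $\beta\in\K$ we have $c_{k+1}\geq1$ and $c_0\leq h/2$. Apply $(p,s,t)$. The first increment is $\lambda_p\geq h+3$; write $n_{ps}\lambda_p=h+3+e$ with $e\geq0$. The second is $y=2h-3c_0+3+e\geq4$. The third is at least
\[ 3y+3(c_0-c_1)\geq3(h-c_0)+9+3e\geq\tfrac32h+9+3e . \]
By the middle expression it exceeds $y$ by more than $4$. By the last one it exceeds $\lambda_p$ and all values by more than $4$. So $(p,s,t)$ is an escape.

\smallskip\noindent\textit{A heavy end or a fork.} Let $L$ consist of $t$ and the vertices of the pass, and put $K:=L\cup\{s\}$. For a fork we may assume $m_{pp'}\leq3$, since otherwise $\{p,p'\}$ violates (D2) or has a return. Then $A_K$ is symmetrizable and $\alpha_s$ has minimal length. Normalize the form by $(\alpha_s,\alpha_s)=2$.

Let $\Pi:=W_L\alpha_s$. For $b\in\Pi$ we have $(\alpha_s,b)=2-3\lambda_t^*$, so distinct elements of $\Pi$ have product $-1$ or at most $-4$. By \cite{De89}, $\Pi$ is the set of simple roots of the reflection subgroup $W'$ which it generates. As $W_K=W'W_L$, its root system is $\Phi':=W_K\alpha_s$. We label the descents of elements of $W'$ by $\Pi$.

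Consider a plane in which a root of $\Phi'$ is inner. It has type $\{s,t\}$, and its positive roots in $\Phi'$ are $\gamma',\gamma,\gamma+\gamma'$, with $\gamma-\gamma'$ a positive long root. We then call $\gamma$ \textit{larger} than $\gamma'$. The linked pair is $\{\gamma,\gamma+\gamma'\}$. These triples are exactly the sets of positive roots of the spherical rank $2$ residues of $W'$.

We rewrite pairs $(u,a)\in W'\times\Pi$ with $ua>0$ as follows. Suppose that $u$ has a descent $b$ with $(a,b)=-1$, and let $v$ be the shortest element of $u\langle s_a,s_b\rangle$. Replace $(u,a)$ by $(v,c)$ with $c\in\{a,b\}$. Here $vc=ua$ if possible, and otherwise $vc$ is the larger of $va,vb$. The process terminates. We claim that the terminal pair does not depend on the choices.

By induction it suffices to reconcile two first choices $b\neq b'$. As both are descents, $(b,b')=-1$. So $I=\{a,b,b'\}$ is of type $\widetilde A_2$. Let $v$ be the shortest element of $uW'_I$, and list $vI$ increasingly as $\gamma_1,\gamma_2,\gamma_3$. After either choice we can keep rewriting within $I$ until we reach a pair $(v,c)$.

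The positive roots $\gamma_1$, $\gamma_2-\gamma_1$, $\gamma_3-\gamma_2$ form a basis of a system of type $\widetilde G_2$. Define the \textit{index} of $\sum c_i\gamma_i$ as the largest $i$ with $c_i\neq0$. If $(\gamma,\gamma')=-1$ for two positive short roots and $\gamma$ has the greater index, then the last non-zero coordinate of the root $\gamma-\gamma'$ is positive. So $\gamma$ is the larger one. Rewriting therefore preserves the index, and the index determines $c$. This proves the claim.

By (W), the terminal pair depends only on the root $ua$. By construction it is the same for both roots of a linked pair. By (C), the roots with a given terminal pair form a cluster.

Put $a:=\alpha_s$, and let $b$ arise from $a$ by the step $t$, the pass, and the step $t$. Then $(a,b)=2-3m\leq-4$. For $u_n:=(s_as_b)^n$ with $n\geq2$, the pair $(u_n,a)$ is terminal. Let $\K$ be its cluster and put $\eta:=u_{n-1}a$.

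If $\beta=uc\in\K$, then $u_n$ is a prefix of $u$ in $W'$, so $u,us_c\notin\eta$. Since this holds for all panels of $W'$ on the wall of $\beta$, the roots $\eta$ and $\beta$ do not cross. Both lie in $\Phi(us_c)$ and $u\in\beta\setminus\eta$, so $\eta\subsetneq\beta$.

Finally, $a\in D(\eta)$ and $\pr{a}{\eta}$ grows exponentially with $n$, whereas $|D(\eta)|\leq n\,\ell(s_as_b)$. For large $n$ there is thus an integer $M$ with $7\leq M\leq\pr{a}{\eta}$ such that none of $M-1,M-2,M-3$ is a value of $\eta$. The set $\Psi:=\{\gamma\in D(\eta)\mid\pr{\gamma}{\eta}\geq M\}$ shows that $\K$ is deep.

\subsection*{Failure of (D3)}

We may now assume (D1) and (D2). Let $\{s,t\}$ and $\{t,r\}$ be distinct exceptional edges. Then $m_{sr}=2$, and $t$ is short in each of them that has type $G_2(2)$. We write coroots as $(\lambda_s,\lambda_t,\lambda_r)$. In the orientations chosen below, the ratios of squared root lengths are at most $3$, so (C) is available. The set
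\[ \K_1:=r\Lk_{\{s,t\}}\cup s\Lk_{\{t,r\}} \]
is a cluster of three roots. Indeed, $sr\alpha_t$ is inner only in $r\Phi_{\{s,t\}}$ and $s\Phi_{\{t,r\}}$. Each of the other two arises from a linked pair by a free step, so it is inner in just one plane.

\smallskip\noindent\textit{A label $6$ occurs.} Let $m_{tr}=6$, and orient so that $n_{st}=n_{rt}=1$. If $m_{st}=6$, the table below gives an escape for $\K_1$.

If $m_{st}=4$, the coroots of $\K_1$ are $(2,1,3)$, $(1,1,3)$ and $(4,2,3)$. The steps $t,s$ are free, except for the step $s$ from $(4,5,3)$ to $(6,5,3)$, where $(y,y^*)=(2,1)$. This creates one new plane, in which $(6,5,3)$ is linked to $(5,5,3)$. The latter arises from $(1,1,3)$ by the free steps $t,s,t$, so it is inner in no other plane. Adding it to $st\K_1$ gives a cluster, whose escape is again in the table.
\[
\begin{array}{c|c|c|c|l}
(m_{st},m_{tr})&\text{escape}&q&\text{coroot}&\text{increments}\\\hline
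(6,6)&t,s,r,t,s&2,3&(3,1,3)&4,\ 9,\ 9,\ 14,\ 33\\
&&2&(3,2,6)&5,\ 15,\ 9,\ 19,\ 42\\
&&2&(6,2,3)&5,\ 9,\ 15,\ 19,\ 48\\
&&3&(1,1,3)&2,\ 7,\ 3,\ 8,\ 17\\
&&3&(3,1,1)&2,\ 3,\ 7,\ 8,\ 21\\\hline
(4,6)&r,t,r,s,t,r&2&(6,4,3)&6,\ 7,\ 15,\ 10,\ 18,\ 39\\
&&2&(5,3,3)&3,\ 5,\ 12,\ 6,\ 13,\ 27\\
&&2&(6,5,3)&9,\ 8,\ 15,\ 14,\ 21,\ 48\\
&&2&(5,5,3)&9,\ 7,\ 12,\ 14,\ 19,\ 45
\end{array}
\]
All values are at most $6$, and each increment below $4$ has dual increment at least $2$.

\smallskip\noindent\textit{Only labels $4$ occur.} Now $q=2$. Orient so that $n_{st}=n_{rt}=2$, and put $a:=\lambda_t-2\lambda_s$ and $b:=\lambda_t-2\lambda_r$. The steps $s,t,r$ have increments $a$, $-a-b$, $b$. The coroots of this affine system are the integral triples with $|a|+|b|=2$, and all values are at most $2$.

The set of all positive roots of this system satisfies (C). Those with $\lambda_t\leq2$ form the disjoint union of the three simple roots, $\Lk_{\{s,t\}}$, $\Lk_{\{t,r\}}$ and $\K_1$. Hence those with $\lambda_t\geq3$ form a cluster $\K$. The triple $\lambda^*$ equals $(2\lambda_s,\lambda_t,2\lambda_r)$ for odd $\lambda_t$, and $(\lambda_s,\lambda_t/2,\lambda_r)$ for even $\lambda_t$. On $\K$ all coefficients are thus positive, $\lambda_t^*\geq2$, and $\lambda_s^*,\lambda_r^*\leq\lambda_t^*+1$.

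Below, $I_x$ is the contribution of the vertices outside $\{s,t,r\}$ to the step $x$. Up to interchanging $s$ and $r$, Condition (D3) can fail in four ways.

\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item \textit{There is a common neighbour $p\neq t$ of $s$ and $r$.} Apply $(p,s,r,t)$. The first step is free, and $I_s,I_r\geq\lambda_p\geq\lambda_s+\lambda_r\geq2$. The step $s$ has increment $y_s=a+I_s\geq\lambda_t-\lambda_s+\lambda_r\geq2$ and dual increment at least $2\lambda_t^*-\lambda_s^*+\lambda_r^*\geq2$. The same holds for $r$. The last increment is $y_s+y_r+I_s+I_r+I_t$. So this is an escape.

\item \textit{There is a return from $t$, with $p$ joined to $s$.} Its pass is free. Afterwards $I_t\geq3$ and $I_s\geq\lambda_p\geq\lambda_t+\lambda_s\geq4$. Add $(s,t)$. The increments are $y_s=a+I_s\geq2\lambda_t-\lambda_s\geq4$ and $y_s+I_s+I_t-b>y_s+I_s$. So this is an escape.

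\item \textit{There is a heavy end or a fork.} Its pass is free, with increments at most $I:=I_t\geq6$. Add $(t,s,r,t)$. The increments are $I-a-b$, $I-b$, $I-a$ and $3I-a-b$. So this is an escape.

\item \textit{None of these occurs, but there is a further exceptional edge $\{p,s\}$.} We may assume $m_{ps}=4$, and $p$ is not joined to $t$ or $r$. Orient so that $n_{sp}=2$. The step $p$ has $(y,y^*)=(2\lambda_s,\lambda_s^*)$, so it is free on $\K$ except at $(1,4,2)$. This creates one new plane, whose second linked root $\beta_1$ has coroot $(1,4,2)+\alpha_p^\vee$. As $\beta_1$ arises from $s\alpha_p$ by the free steps $t,r,t$, it is inner in no other plane. Hence $p\K\cup\{\beta_1\}$ is a cluster.

Apply $(s,t,r,t,s,p)$. For $\beta_1$ the increments are $3,4,4,4,5,16$. For $p\beta$ with $\beta\in\K$ the values are at most $\lambda_t+2$, and the increments are
\[ \lambda_t,\quad2\lambda_t-a-b,\quad2\lambda_t-a,\quad2\lambda_t-a+b,\quad3\lambda_t-2a,\quad7\lambda_t-3a . \]
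All are at least $3$, and $y^*\geq y/2$, so the steps are free. This is an escape.
\end{enumerate}
The proof of Proposition \ref{exists} is complete.\qed

\subsection*{Proof of the main theorem}

Parts (a) and (b) are Theorems \ref{half} and \ref{extension}. Let $\Delta$ be as in (c). It has an exceptional edge, so its panels have $q+1$ chambers with $q\in\{2,3\}$. Its irreducible residues of rank $2$ are Moufang, hence associated with $A_2(q)$, $B_2(q)$ or $G_2(q)$ \cite{TW02}. Choose $A$ such that $\Delta(A,q)$ has isometric residues of rank $2$. The polygons of $B_2(2)$ and $G_2(3)$ are self-dual. By Proposition \ref{exists} we may therefore assume that $\Delta(A,q)$ has a deep cluster.

Let $(d_+,d_-)$ be an opposite pair in $\Delta$. For each $s\in S$ choose a bijection between the $s$-panels of $d_+$ and $c_+$ which maps $d_+$ to $c_+$ and respects the twin apartments $A(d_+,d_-)$ and $\Sigma$. As $q\leq3$, diagonal automorphisms induce arbitrary permutations of the remaining $q-1$ chambers, independently for all $s$. So for $|J|=2$ our bijections extend to an isometry between the $J$-residues of $d_+$ and $c_+$ which respects the apartments.

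These isometries combine to a local isometry $\phi$ from $\Delta$ to $\Delta(A,q)$. Indeed, distances between chambers of two such residues are determined by the projections onto their intersection. The codistance from $d_-$ on such a residue is determined by the projection of $d_-$, which is the chamber opposite to $d_+$ in the apartment of the residue.

If $\phi$ does not extend to $\Delta$, we are done. If it does, then its composite with the local isometry of Theorem \ref{twist}(i) does not extend.\qed

\end{document}
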